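\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ts}{\mathcal{T}_s}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Sharp Fourier Sparse Leverage Scores\\ and Near-Linear Oblivious Kernel Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
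We determine the total leverage of the $s$-sparse Fourier functions $f(x)=\sum_{j=1}^s c_je^{i\omega_jx}$, with arbitrary real frequencies, under the Gaussian, Laplace, and uniform densities. For the Gaussian density, Erd\'elyi, Musco, and Musco placed it between $s$ and $O(s^{3/2})$. We show that it equals $\frac12 s\ln s+O(s)$. It equals $s\ln s+O(s)$ for the Laplace density. For the uniform density it is $\Theta(s)$, and the scores agree at every point with those of polynomials, up to a constant factor. The upper bounds come from an obstacle problem in the complex frequency plane. Together with a tighter reduction from ridge leverage scores to sparse ones, they have two consequences for one-dimensional data of statistical dimension $s_\lambda$:

\smallskip
\noindent\textbf{1. Kernel Approximation.} Gaussian and Cauchy kernel matrices can be spectrally approximated to constant accuracy with $O(s_\lambda\log^2 s_\lambda)$ obliviously sampled Fourier features, whatever the diameter of the data. The previous bounds were $\tilde O(s_\lambda^{5/2})$ and $\tilde O(s_\lambda^2)$.

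\smallskip
\noindent\textbf{2. Active Learning.} A single round of sampling from a closed form, kernel independent density suffices for robust kernel regression. It uses $O(s_\lambda\log^2s_\lambda)$ queries for Gaussian or Laplace data and $O(s_\lambda\log s_\lambda)$ queries for uniform data.
\end{abstract}

\section{Introduction}

To estimate the norm of an unknown function from a few samples, one should sample most often where that function could be unusually large. Leverage scores make this rule precise. We study them for the class of \emph{Fourier sparse functions}
\[
\Ts=\Big\{f: f(x)=\sum_{j=1}^s c_je^{i\omega_jx},\ c_j\in\C,\ \omega_j\in\R\Big\}.
\]
Given a probability density $p$ on $\R$, the leverage score of a point $x$ is
\begin{equation}\label{eq:lev}
\tau_{s,p}(x)=\sup_{0\ne f\in\Ts}\frac{|f(x)|^2\,p(x)}{\norm{f}_p^2},\qquad\text{where }\norm{f}_p^2=\int_\R|f(t)|^2p(t)\,dt .
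\end{equation}
The cost of importance sampling is governed by the \emph{total leverage} $\int\tau_{s,p}$. For a linear space of dimension $s$ the corresponding integral is exactly $s$. The class $\Ts$ is a union of infinitely many such spaces, so the excess over $s$ is the price of not knowing the frequencies. This price appears in off-grid sparse recovery \cite{CKPS16,CP19,CCSW26}, in signal reconstruction \cite{AKM19}, and in kernel approximation \cite{EMM20}.

\subsection{Known leverage score bounds}

For the uniform density on $[-1,1]$, inequalities of Borwein and Erd\'elyi \cite{BE06,Erd17} give $\tau_{s,p}(x)=O(\min\{s/(1-|x|),s^2\})$, and hence total leverage $O(s\ln s)$. This is still the bound used in the recent sparse recovery algorithms of Cai, Chen, Shao, and Wang \cite{CCSW26}. Polynomials of degree less than $s$, which are limits of functions in $\Ts$, satisfy the stronger bound $O(s/\sqrt{1-x^2})$. Zhang \cite{Zha26} recently showed that \emph{outside} the interval, functions in $\Ts$ grow at the same exponential rate as polynomials, up to a constant in the exponent. The total leverage depends instead on their behavior inside the interval.

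Erd\'elyi, Musco, and Musco \cite{EMM20} treated two densities of unbounded support. They proved total leverage bounds of $O(s^{3/2})$ for the Gaussian density and $O(s\ln s)$ for the Laplace density. For each of the three densities they noted the lower bound $s$ and asked how to close the gap. We are not aware of a later improvement to any of the three.

\subsection{Our results}

We answer all three questions. For the Gaussian and Laplace densities we also find the leading constant.

\begin{center}
\begin{tabular}{lccc}
\toprule
Density & Previous lower bound & Previous upper bound & This paper\\
\midrule
Gaussian & $s$ & $O(s^{3/2})$ & $\frac12s\ln s+O(s)$\\[2pt]
Laplace & $s$ & $2e^2s\ln s+O(s)$ & $s\ln s+O(s)$\\[2pt]
Uniform & $s$ & $O(s\ln s)$ & $\Theta(s)$\\
\bottomrule
\end{tabular}
\end{center}

These estimates follow from pointwise bounds, stated in Section \ref{sec:main} and proven in Section \ref{sec:proofs}. We use them to strengthen both applications developed in \cite{EMM20}.

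\paragraph{Kernel Approximation (Section \ref{sec:kernel}).}
The reduction of \cite{EMM20} from kernel ridge leverage scores to Fourier sparse leverage scores loses a factor of the statistical dimension. We remove this loss using a known identity for determinantal sampling. As a result, oblivious random Fourier features alone reach a dimension nearly linear in the statistical dimension, for Gaussian and Cauchy kernels on the line.

\paragraph{Active Learning (Section \ref{sec:active}).}
The improved reduction extends to kernel operators. It gives nearly linear query bounds from explicit sampling densities that do not depend on the kernel. For uniform data, the Chebyshev density works for every frequency prior and every target accuracy.

\subsection{Notation}

The letter $C$ and the symbols $O(\cdot),\Theta(\cdot)$ refer to absolute constants, which may change from line to line, and $\tilde O(\cdot)$ hides logarithmic factors. Matrices and vectors are set in boldface. We write $|A|$ for the length or area of a set $A$, and $\norm{f}_{[a,b]}^2=\int_a^b|f|^2$. Complex numbers are written $z=x+iy$, and $D(z,r)$ is an open disc. The operators $\Delta=\partial_x^2+\partial_y^2$ and $\bar\partial=\frac12(\partial_x+i\partial_y)$ act in the sense of distributions. In particular, $\Delta\ln|z|^2=4\pi\delta_0$.

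\section{Fourier Sparse Leverage Score Bounds}\label{sec:main}

The class $\Ts$ is invariant under dilation. So replacing $p(x)$ by $\sigma^{-1}p(x/\sigma)$ replaces $\tau_{s,p}(x)$ by $\sigma^{-1}\tau_{s,p}(x/\sigma)$, and it is enough to consider
\[
p_\rG(x)=\tfrac1{\sqrt\pi}e^{-x^2},\qquad p_\rL(x)=\tfrac12e^{-|x|},\qquad p_\rU(x)=\tfrac12\mathbf 1_{[-1,1]}(x).
\]
We denote their scores by $\tau_{s,\rG}$, $\tau_{s,\rL}$, and $\tau_{s,\rU}$. Our main result is the following.

\begin{theorem}[Gaussian Density]\label{thm:gauss}
For all $s\ge1$ and $x\neq0$,
\[
\frac{s}{2|x|}\Big(1-\frac{4}{|x|}-\frac{8|x|}{\sqrt s}\Big)\ \le\ \tau_{s,\rG}(x)\ \le\ \frac{s}{2|x|}\Big(1+\frac{C}{|x|^{1/3}}\Big).
\]
Moreover, $\tau_{s,\rG}(x)=O(s/(1+|x|))$ on $\R$, this order is attained for $|x|\le\sqrt{s/200}$, and
\[
\int_\R\tau_{s,\rG}(x)\,dx=\tfrac12s\ln s+O(s).
\]
\end{theorem}

On $|x|\le6\sqrt s$ the bound of \cite{EMM20} is the constant $es$. Theorem \ref{thm:gauss} gains a factor of order $|x|$ there, and identifies the score as $(1+o(1))s/(2|x|)$ for $1\ll|x|\ll\sqrt s$. Any such gain must use that the frequencies are real. With complex frequencies the score is $\Theta(s)$ at every point, as shown in \cite{EMM20}.

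\begin{theorem}[Laplace Density]\label{thm:laplace}
For all $s\ge1$ and $x\ne0$,
\[
\frac{s}{2|x|}\Big(1-\frac{5}{\sqrt{|x|}}-5\sqrt{\frac{|x|}{s}}\Big)\ \le\ \tau_{s,\rL}(x)\ \le\ \frac{s}{2|x|}\Big(1+\frac{C}{|x|^{1/6}}\Big).
\]
Moreover, $\int_\R\tau_{s,\rL}(x)\,dx=s\ln s+O(s)$.
\end{theorem}

The logarithm is thus unavoidable for both densities. For the uniform density it can be removed.

\begin{theorem}[Uniform Density]\label{thm:unif}
For all $s\ge1$ and $x\in[-1,1]$,
\[
\tau_{s,\rU}(x)=\Theta\Big(\frac{s}{\sqrt{1-x^2}+1/s}\Big).
\]
In particular, $\int_{-1}^1\tau_{s,\rU}(x)\,dx=\Theta(s)$.
\end{theorem}

Here is the idea behind Theorem \ref{thm:gauss}. Fix the frequencies. By duality, a bound on the score at $a>0$ follows from an entire function that equals $1$ at each frequency and has small $L_2$ norm near the line $y=a$. To build one, we spread the frequencies into a planar region $\Omega$, giving each an area of about $2\pi$. H\"ormander's $\bar\partial$ estimate turns a smoothed indicator of $\Omega$ into the required function. The resulting bound is about $1/(2\pi)$ times the width of $\Omega$ at height $a$. Since the frequencies are real, the horizontal slices of $\Omega$ shrink as they move away from the real axis. The width at height $a$ is therefore at most $|\Omega|/(2a)$, which gives $s/(2a)$.

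Theorem \ref{thm:laplace} follows because the Laplace density is a mixture of Gaussians. For Theorem \ref{thm:unif} we spread the frequencies along the real axis instead, and work in the Hardy space.

The tools come from potential theory. The spreading operation is partial balayage, and the monotonicity of its slices is known from work of Gustafsson and Sakai \cite{GS94}. Using the solution of an obstacle problem as a weight in H\"ormander's estimate is a familiar step in the study of Bergman kernels \cite{Ber07,HW18}. The version on the real axis is close to Koosis's least superharmonic majorant approach to the Beurling--Malliavin theorem \cite{Koo83}.

\section{Kernel Approximation}\label{sec:kernel}

Let $k(t)=\int e^{i\eta t}p(\eta)\,d\eta$ be a shift invariant kernel with spectral density $p$. After rescaling the data, a Gaussian kernel of any width corresponds to $p=p_\rG$, and a Cauchy kernel to $p=p_\rL$. Given $x_1,\dots,x_n\in\R$, let $\bv e(\eta)\in\C^n$ have entries $e^{i\eta x_j}$. The kernel matrix $\bv K_{j,l}=k(x_j-x_l)$ equals $\int\bv e(\eta)\bv e(\eta)^*p(\eta)\,d\eta$.

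The random Fourier features method \cite{RR07}, in its importance sampled form \cite{AKM17}, draws $\eta_1,\dots,\eta_m$ independently from a density $q$ and returns
\[
\tilde{\bv K}=\frac1m\sum_{l=1}^m\frac{p(\eta_l)}{q(\eta_l)}\,\bv e(\eta_l)\bv e(\eta_l)^* .
\]
For $\lambda>0$, we call $\tilde{\bv K}$ an $(\epsilon,\lambda)$-spectral approximation if
\[
(1-\epsilon)(\bv K+\lambda\bv I)\preceq\tilde{\bv K}+\lambda\bv I\preceq(1+\epsilon)(\bv K+\lambda\bv I).
\]
The ridge leverage function and the statistical dimension are
\[
\tau_{\lambda,\bv K}(\eta)=p(\eta)\,\bv e(\eta)^*(\bv K+\lambda\bv I)^{-1}\bv e(\eta),\qquad s_\lambda=\tr\big(\bv K(\bv K+\lambda\bv I)^{-1}\big).
\]

\subsection{Formal results}

Define
\begin{equation}\label{eq:h}
h_{s,\rG}(x)=\frac{e^{-x^2/(72s)}}{1+|x|},\qquad h_{s,\rL}(x)=\frac{e^{-|x|/(36s)}}{1+|x|},\qquad h_{s,\rU}(x)=\frac{\mathbf 1_{[-1,1]}(x)}{\sqrt{|1-x^2|}}.
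\end{equation}

\begin{corollary}[Oblivious Fourier Features]\label{cor:rff}
Let $\bv K$ be a Gaussian or Cauchy kernel matrix on any points of $\R$, scaled as above. Let $0<\lambda\le\norm{\bv K}_2$ and $\epsilon,\delta\in(0,1/2]$, and let $s\ge\max\{2,2s_\lambda\}$ be an integer. Take $q\propto h_{s,\rG}$ or $q\propto h_{s,\rL}$, respectively. Then
\[
m=O\big(\epsilon^{-2}\,s\ln s\,\ln(s/\delta)\big)
\]
features give an $(\epsilon,\lambda)$-spectral approximation with probability at least $1-\delta$.
\end{corollary}

The density $q$ depends on the data only through an upper bound on $s_\lambda$. Computing all the features takes $O(nm)=\tilde O(ns/\epsilon^2)$ operations. In comparison, \cite{EMM20} samples $\tilde O(s^{5/2}/\epsilon^2)$ features for the Gaussian kernel and $\tilde O(s^2/\epsilon^2)$ for the Cauchy kernel. It then reduces the dimension to $O(s/\epsilon^2)$ by a random projection, at total cost $\tilde O(ns^{7/2}/\epsilon^4)$ and $\tilde O(ns^3/\epsilon^4)$, respectively. The oblivious Gaussian embeddings of \cite{AKM17,AKK20,HZA22} also apply in higher dimensions, but their bounds depend on the radius of the data.

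\subsection{Our approach}

In \cite{EMM20}, one well chosen subset of the data is used to prove $\tau_{\lambda,\bv K}\le(2+6s_\lambda)\,\tau_{6\lceil s_\lambda\rceil+1,p}$. The prefactor pays for the part of the kernel that this subset misses. If the subset is drawn from a determinantal distribution, there is no such error term. The ridge inverse is \emph{exactly} the average of the inverses of the sampled submatrices, an identity due to Mutn\'y, Derezi\'nski, and Krause \cite{MDK20} (see also \cite{SFS20}). This gives the following result, proven with Corollary \ref{cor:rff} in Appendix \ref{app:kernel}.

\begin{theorem}[Ridge Leverage Bound]\label{thm:reduction}
For every density $p$, all data points, all $\lambda>0$, and every integer $s\ge2s_\lambda$,
\[
\tau_{\lambda,\bv K}(\eta)\le\sum_{j=0}^\infty2^{-j}\,\tau_{s+j,p}(\eta)\qquad\text{for all }\eta\in\R .
\]
For $p=p_\rG,p_\rL,p_\rU$, the right side is at most $Cs$ times the corresponding function in \eqref{eq:h}.
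\end{theorem}

For Gaussian and Cauchy kernels this bound has mass $O(s\ln s)$, and no data independent bound on the ridge leverage function has smaller order. Indeed, take $n=\lfloor s/2\rfloor$ arbitrary distinct points and let $\lambda\to0$. This shows that a bound valid whenever $s_\lambda\le s/2$ must dominate $\tau_{\lfloor s/2\rfloor,p}$, so Theorems \ref{thm:gauss} and \ref{thm:laplace} apply.

\section{Active Learning}\label{sec:active}

We now let $p$ be a data density and $\mu$ a probability measure on frequencies. Define $\cF:L_2(\mu)\to L_2(p)$ by $[\cF w](x)=\int w(\xi)e^{i\xi x}\,d\mu(\xi)$. In the function fitting problem of \cite{AKM19,EMM20}, we may query $\cF w_\star+\nu$, where $w_\star$ is unknown and $\nu\in L_2(p)$ is fixed but arbitrary noise. The goal is to recover $\cF w_\star$ in $L_2(p)$. Suitable choices of $\mu$ give bandlimited interpolation, multiband interpolation, and Gaussian process regression. The relevant leverage function and statistical dimension are
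\[
\tau_{p,\mu,\lambda}(x)=\sup_{w\ne0}\frac{p(x)\,|[\cF w](x)|^2}{\norm{\cF w}_p^2+\lambda\norm{w}_\mu^2},\qquad s_{p,\mu,\lambda}=\tr\big(\cF\cF^*(\cF\cF^*+\lambda\mathcal I)^{-1}\big).
\]

\begin{theorem}[Operator Ridge Leverage Bound]\label{thm:operator}
For all $p$, $\mu$, and $\lambda>0$, and every integer $s\ge2s_{p,\mu,\lambda}$, we have $\tau_{p,\mu,\lambda}\le\sum_{j\ge0}2^{-j}\tau_{s+j,p}$ on $\R$.
\end{theorem}

Given independent samples $x_1,\dots,x_m$ from a density $q$, let $\tilde w$ minimize
\begin{equation}\label{eq:krr}
\frac1m\sum_{l=1}^m\frac{p(x_l)}{q(x_l)}\big|[\cF w](x_l)-[\cF w_\star](x_l)-\nu(x_l)\big|^2+\lambda\norm{w}_\mu^2 .
\end{equation}
This is a weighted kernel ridge regression on $m$ points.

\begin{corollary}[Active Function Fitting]\label{cor:active}
Let $p$ be $p_\rG$, $p_\rL$, or $p_\rU$, and let $\mu$ be arbitrary. Let $0<\lambda\le\norm{\cF\cF^*}_{\rm op}$, and let $s\ge\max\{2,2s_{p,\mu,\lambda}\}$ be an integer. Take $q$ proportional to the corresponding function in \eqref{eq:h}. Then, with probability at least $1-\delta$,
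\[
\norm{\cF\tilde w-\cF w_\star}_p^2\le8\norm{\nu}_p^2+6\lambda\norm{w_\star}_\mu^2,
\]
using $m=O(s\ln s\,(\ln s+1/\delta))$ queries for $p_\rG$ and $p_\rL$, and $m=O(s(\ln s+1/\delta))$ queries for $p_\rU$.
\end{corollary}

The proofs are in Appendix \ref{app:active}. For constant $\delta$, the one round bounds of \cite{EMM20} are $\tilde O(s^{5/2})$ and $\tilde O(s^2)$. Reaching a nearly linear bound there requires a second, kernel dependent round of sampling. For uniform data, the kernel independent leverage bound of \cite{AKM19} has mass $O(s\ln s)$, whereas ours has mass $O(s)$.

\section{Fourier Sparse Leverage Score Bounds -- Proofs}\label{sec:proofs}

For the upper bounds we fix a set $\Lambda=\{\omega_1,\dots,\omega_s\}$ of distinct reals and write
\[
\mathcal T_\Lambda=\operatorname{span}\{e^{-i\omega_jt}:1\le j\le s\},\qquad Q(z)=\prod_{j=1}^s(z-\omega_j).
\]
Every $f\in\Ts$ lies in some $\mathcal T_\Lambda$, and no constant in our bounds will depend on $\Lambda$.

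\subsection{Foundational bounds}

We use earlier results near the origin, in the far tails, and at the ends of the interval.

\begin{fact}[{\cite[Theorems 1 and 2]{EMM20}, \cite[Theorem 2.3]{Erd17}}]\label{fact:old}
For all $s\ge1$:
\begin{enumerate}[label=(\alph*),nosep]
\item $\tau_{s,\rG}(x)\le es$ for all $x$, and $\tau_{s,\rG}(x)\le e^{-x^2/2}$ for $|x|\ge6\sqrt s$.
\item $\tau_{s,\rL}(x)\le e^2s/(1+|x|)$ for all $x$, and $\tau_{s,\rL}(x)\le e^{-|x|/6}$ for $|x|>18s$.
\item $\tau_{s,\rU}(x)\le\pi^2s^2/8$ for all $x$.
\end{enumerate}
\end{fact}

We also need the one variable case of H\"ormander's theorem. The weight may have logarithmic singularities.

\begin{fact}[\cite{Hor65}]\label{fact:hor}
Let $\Phi\not\equiv-\infty$ be subharmonic on $\C$ with $\Delta\Phi\ge c$ for a constant $c>0$. If $\int_\C|g|^2e^{-\Phi}<\infty$, then $\bar\partial u=g$ has a solution with $\int_\C|u|^2e^{-\Phi}\le\frac4c\int_\C|g|^2e^{-\Phi}$.
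\end{fact}

The next lemma spreads the frequencies. It is the standard envelope construction of partial balayage, and we include a proof that covers both cases we need.

\begin{lemma}[Spreading the Frequencies]\label{lem:env}
Let $\theta>0$, and let $\phi(z)=\theta y^2$ or $\phi(z)=\theta|y|$. There is a continuous $\Psi:\C\to\R$ with $\Psi(\bar z)=\Psi(z)$ such that $v=\Psi-\ln|Q|^2$ and the open set $\Omega=\{v>0\}\supset\Lambda$ satisfy:
\begin{enumerate}[label=(\alph*),nosep]
\item $v\ge0$, and $v(z)\to0$ as $|z|\to\infty$. If $\phi=\theta y^2$, then $\Omega$ is bounded.
\item $0\le\Delta\Psi\le\Delta\phi$ on $\C$, and $\Delta\Psi=\Delta\phi$ on $\Omega$.
\item The measure $\Delta\Psi$ has total mass $4\pi s$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with a barrier. In the two cases, respectively, put
\[
v_*(z)=\Big(\frac{|z|^2}{R^2}-1-\ln\frac{|z|^2}{R^2}\Big)\mathbf 1_{|z|\le R},\qquad v_*(z)=\ln\frac{x^2+(|y|+R)^2}{x^2+y^2}.
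\]
Both functions are nonnegative and tend to $0$ at infinity. In the first case, $\Delta v_*+4\pi\delta_0$ is $4/R^2$ times area on $D(0,R)$, and $\Delta\phi$ is $2\theta$ times area. In the second, $\Delta v_*+4\pi\delta_0$ is the measure $\frac{4R}{x^2+R^2}dx$ on $\R$, and $\Delta\phi$ is the measure $2\theta\,dx$ on $\R$. Let $\bar v(z)=\sum_jv_*(z-\omega_j)$ and $\phi_Q=\phi-\ln|Q|^2$. For large $R$, the function $\phi_Q-\bar v$ extends to a continuous subharmonic minorant of $\phi_Q$.

By the maximum principle, the subharmonic minorants of $\phi_Q$ are locally uniformly bounded above. The function $\phi_Q:\C\to(-\infty,\infty]$ is continuous, so the upper semicontinuous regularization of their supremum is again such a minorant. Hence there is a largest one, $W$. It is symmetric under conjugation and satisfies $W\ge\phi_Q-\bar v$.

Poisson modification on small discs shows that $W$ is harmonic on the open set $\{W<\phi_Q\}$, which contains $\Lambda$. On the support of $\Delta W$, therefore, $W$ agrees with the continuous function $\phi_Q$. The continuity principle for potentials \cite[Theorem 3.1.3]{Ran95} then shows that $W$ is continuous on $\C$.

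Set $\Psi=\phi-W$. Then $0\le v=\phi_Q-W\le\bar v$, which gives (a). Also $\Delta\Psi\le\Delta\phi$, with equality on $\Omega$. In particular $\Psi$ is subharmonic on $\Omega$. At a point outside $\Omega$, it touches the subharmonic function $\ln|Q|^2$ from above, so it satisfies the sub-mean inequality there too. This proves (b). Finally, $\Psi(z)=2s\ln|z|+o(1)$ at infinity, and (c) follows from Jensen's formula.
\end{proof}

Our lower bounds use a Dirichlet kernel whose period is slightly more than $2a$. It is multiplied by a trigonometric polynomial that moves the peak of the density to $a$.

\begin{lemma}[Lower Bounds]\label{lem:lower}
For every density $p$ we have $\tau_{s,p}(x)\ge s\,p(x)$. Suppose also that $p$ is even, positive, log-concave, and differentiable at $a>0$, with $\kappa=-(\ln p)'(a)>0$. Let $N=\kappa a$ and $\epsilon=\max\{N^{-1/2},(N/s)^{1/2}\}$. Then
\[
\tau_{s,p}(\pm a)\ge\frac s{2a}(1-5\epsilon).
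\]
\end{lemma}

\begin{proof}
For the first statement take $f(t)=\sum_{j=1}^se^{ijM(t-x)}$. Then $f(x)=s$, and $\norm f_p^2\to s$ as $M\to\infty$ by the Riemann--Lebesgue lemma.

For the second, it suffices by symmetry to treat $+a$, and we may assume $\epsilon<1/5$. Put
\[
T=2a(1+2\epsilon),\quad n=\lceil N/\epsilon\rceil,\quad c=a+\frac T\pi\arctan\frac{\kappa T}{2\pi n},\quad m(t)=\cos^n\frac{\pi(t-c)}T .
\]
Then $n\le2N/\epsilon\le2\epsilon s<s$. Since $T\le3a$, we have $c-a\le\kappa T^2/(2\pi^2n)\le\epsilon a$, and so $T-2c\ge2\epsilon a$.

The function $\ln m^2$ is concave on $|t-c|<T/2$, and its slope at $a$ is $\kappa$. Also $m^2$ has period $T$ and is symmetric about $c$. Comparing $\ln m^2$ and $\ln p$ with their tangent lines at $a$ gives, for $|r|\le T/2$ and $k\in\mathbb Z$,
\[
m(c+kT+r)^2\le m(a)^2e^{\kappa(c-|r|-a)},\qquad p(c+kT+r)\le p(a)e^{-\kappa(|c+kT|-|r|-a)}.
\]
Multiplying and summing over $k$, we find that for every $t$,
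\[
\sum_{k\in\mathbb Z}\frac{(m^2p)(t+kT)}{(m^2p)(a)}\le\sum_{k\in\mathbb Z}e^{-\kappa(|c+kT|-c)}=\frac{1+e^{-\kappa(T-2c)}}{1-e^{-\kappa T}}\le\frac{1+\epsilon/2}{1-\epsilon/2}\le\frac1{1-\epsilon}.
\]
Here we used $e^{-2\epsilon N}\le1/(2\epsilon N)\le\epsilon/2$.

Let $d(t)=\sum_{j=0}^{s-n-1}e^{2\pi ij(t-a)/T}$ and $f=md$. The frequencies of $m$ and $d$ form progressions with step $2\pi/T$ and with $n+1$ and $s-n$ terms, so $f\in\Ts$. We have $d(a)=s-n$ and $\int_0^T|d|^2=T(s-n)$. Hence $\norm f_p^2\le(m^2p)(a)\,T(s-n)/(1-\epsilon)$, and
\[
\tau_{s,p}(a)\ge\frac{(1-\epsilon)(s-n)}T\ge\frac s{2a}\cdot\frac{(1-\epsilon)(1-2\epsilon)}{1+2\epsilon}\ge\frac s{2a}(1-5\epsilon).\qedhere
\]
\end{proof}

\subsection{Bounds for the Gaussian density}

For a function $H$ on $\C$ and $a\in\R$, let
\[
\norm H_{(a)}^2=\iint|H(x+iy)|^2\,p_\rG(y-a)\,dx\,dy .
\]
We first reduce the leverage bound to an interpolation problem in this norm.

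\begin{claim}[Gaussian Leverage Bound -- Duality]\label{clm:dual}
Let $H$ be entire, with $H=1$ on $\Lambda$ and $\norm H_{(a)}<\infty$. Then for every $f\in\mathcal T_\Lambda$,
\[
|f(a)|^2p_\rG(a)\le\frac1{2\pi}\norm H_{(a)}^2\,\norm f_{p_\rG}^2 .
\]
\end{claim}

\begin{proof}
By the sub-mean inequality for $|H|^2$, the integrals $\int|H(x+iy)|^2dx$ are bounded for $y$ in any bounded set. The Paley--Wiener theorem for strips gives $H(z)=\int h(t)e^{izt}dt$, where $e^{Y|t|}h(t)$ is square integrable for every $Y$. By Plancherel's theorem,
\[
\norm H_{(a)}^2=2\pi\iint|h(t)|^2e^{-2yt}p_\rG(y-a)\,dy\,dt=2\pi\int|h(t)|^2e^{t^2-2at}dt .
\]
Since $\int\overline{h(t)}e^{-i\omega_jt}dt=\int h(t)e^{i\omega_jt}dt=1$ for each $j$, we have $f(a)=\int f(a-t)h(t)\,dt$ for $f\in\mathcal T_\Lambda$. By Cauchy--Schwarz,
\[
|f(a)|^2\le\int|h(t)|^2e^{t^2-2at}dt\cdot\int|f(a-t)|^2e^{2at-t^2}dt=\frac{\norm H_{(a)}^2}{2\pi}\cdot\frac{\norm f_{p_\rG}^2}{p_\rG(a)}.\qedhere
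\]
\end{proof}

Next we show that the high part of $\Omega$ lies above a set of small measure that consists of long intervals. The second half of the proof uses the usual growth and nondegeneracy arguments for the obstacle problem \cite{Caf98}.

\begin{claim}[Gaussian Leverage Bound -- Geometry]\label{clm:geom}
Apply Lemma \ref{lem:env} with $\phi=\theta y^2$ and $2/3\le\theta\le1$. If $0<2\ell<b$, there is a set $A\subset\R$, which is a possibly empty union of disjoint open intervals of length at least $\ell$, such that
\[
|A|\le\frac{\pi s}{\theta b}\qquad\text{and}\qquad\Omega\cap\{y\ge b+3\ell\}\subset\{x+iy:x\in A\}.
\]
\end{claim}

\begin{proof}
Lemma \ref{lem:env} gives $2\theta|\Omega|\le4\pi s$. Since $\Delta\Psi$ is bounded, $\Psi$ is $C^1$. So $v$ is $C^1$ off $\Lambda$, and $\nabla v=0$ outside $\Omega$, where $v$ attains its minimum.

On the bounded open set $\Omega^+=\Omega\cap\{y>0\}$ we have $\Delta v=2\theta$, so $\partial_yv$ is harmonic there. It vanishes at the nonreal boundary points. Because the $\omega_j$ are real,
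\[
\partial_yv=\partial_y\Psi-\sum_j\frac{2y}{|z-\omega_j|^2}\le\partial_y\Psi\qquad(y>0),
\]
and $\partial_y\Psi=0$ on $\R$ by symmetry. Hence $\limsup\partial_yv\le0$ at the real boundary points too. By the maximum principle, $\partial_yv\le0$ on $\Omega^+$, and thus on the whole upper half plane. The slices $E_y=\{x:x+iy\in\Omega\}$ therefore shrink as $|y|$ grows. It follows that
\[
|E_b|\le\frac{|\Omega|}{2b}\le\frac{\pi s}{\theta b}.
\]
Let $A$ be the union of the components of $E_b$ of length at least $\ell$.

Now let $z_1=x_1+iy_1\in\Omega$ with $y_1>b$ and $x_1\notin A$. We must show that $y_1<b+3\ell$. The point $x_1$ lies in a component $I$ of $E_b$ with $|I|<\ell$. Let $z_0$ be an endpoint of the segment $I+ib$, so $v(z_0)=0$. The closure of $D(z_0,2\ell)$ avoids $\R$, and $0\le\Delta v\le2$ on this disc. Let $v_0$ be the harmonic function on the disc with the same boundary values as $v$. The maximum principle gives
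\[
0\le v\le v_0\le v+\tfrac12\big(4\ell^2-|z-z_0|^2\big).
\]
So $v_0(z_0)\le2\ell^2$. By Harnack's inequality, $v\le3v_0(z_0)\le6\ell^2$ on $I+ib$.

The function $v-\theta(y-y_1)^2$ is harmonic on $\Omega\cap\{x\in I,\ y>b\}$ and positive at $z_1$. It is therefore positive at some boundary point of this set. But $v$ vanishes on $\partial\Omega$ and on the vertical rays above the two endpoints of $I+ib$. So that boundary point lies on $I+ib$, which gives $\theta(y_1-b)^2<6\ell^2$. Hence $y_1<b+3\ell$.
\end{proof}

\begin{claim}[Gaussian Leverage Bound -- Large $a$]\label{clm:large}
For $a\ge1000$, we have $\tau_{s,\rG}(a)\le\frac s{2a}(1+Ca^{-1/3})$.
\end{claim}

\begin{proof}
Set
\[
\epsilon=a^{-1/3}\le\tfrac1{10},\qquad\theta=1-\epsilon,\qquad\ell=a^{2/3},\qquad L=a^{1/3},\qquad b=a-4\ell=(1-4\epsilon)a .
\]
Take $v$, $\Omega$, and $A$ from Claim \ref{clm:geom}. Then $|A|\le(1+O(\epsilon))\pi s/a$ and $|\Omega|=O(s)$.

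\emph{A cutoff function.} Define the Lipschitz functions
\[
\alpha(x)=\max\{0,1-\dist(x,A)/L\},\qquad\beta(z)=\min\{1,v(z)\},\qquad\chi(z)=\max\{\alpha(x),\beta(z)\},
\]
with $\alpha=0$ if $A$ is empty. The set $A$ has at most $|A|/\ell$ components, so
\[
\int_\R\alpha^2\le|A|+\frac{2L|A|}\ell=(1+2\epsilon)|A|,\qquad\int_\R(\alpha')^2\le\frac{2|A|}{L\ell}=2\epsilon^3|A| .
\]
Clearly $\int_\C\beta^2\le|\Omega|$. The function $1-\beta$ vanishes near $\Lambda$ and $\nabla v$ has bounded support, so integration by parts gives
\[
\int_\C|\nabla\beta|^2=-\int_\C\nabla(1-\beta)\cdot\nabla v=\int_\C(1-\beta)\,\Delta\Psi\le4\pi s .
\]
For $y\ge a-\ell=b+3\ell$, Claim \ref{clm:geom} shows that $\alpha=1$ wherever $\beta>0$. Thus $\chi=\alpha$ there. For $y<a-\ell$ we have $p_\rG(y-a)\le e^{-\ell^2}=O(\epsilon^3/a)$. In that region we use $\chi^2\le\alpha^2+\beta^2$ and $|\nabla\chi|^2\le(\alpha')^2+|\nabla\beta|^2$ almost everywhere. We obtain
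\begin{align}
\norm\chi_{(a)}^2&\le(1+2\epsilon)|A|+e^{-\ell^2}|\Omega|\le(1+O(\epsilon))\frac{\pi s}a,\label{eq:chi}\\
\norm{\nabla\chi}_{(a)}^2&\le2\epsilon^3|A|+4\pi se^{-\ell^2}=O\Big(\frac{\epsilon^3s}a\Big).\label{eq:dchi}
\end{align}

\emph{Correction to an entire function.} Let $\Phi=(y-a)^2-v=(y-a)^2-\Psi+\ln|Q|^2$. By Lemma \ref{lem:env}(b), $\Phi$ is subharmonic and $\Delta\Phi\ge2-2\theta=2\epsilon$. On the open set $\{v>1\}$ we have $\chi=1$, so $e^v\le e$ wherever $\nabla\chi\ne0$. Also $|\bar\partial\chi|^2=|\nabla\chi|^2/4$. By Fact \ref{fact:hor} and \eqref{eq:dchi}, there is a solution of $\bar\partial u=\bar\partial\chi$ with
\begin{equation}\label{eq:u}
\norm u_{(a)}^2\le\frac1{\sqrt\pi}\int_\C|u|^2e^{-\Phi}\le\frac e{2\epsilon}\norm{\nabla\chi}_{(a)}^2=O\Big(\frac{\epsilon^2s}a\Big).
\end{equation}
The first inequality uses $v\ge0$.

By Weyl's lemma, $H=\chi-u$ is entire, after modification on a null set. Near $\omega_j$, the function $u=1-H$ is holomorphic and $e^{-\Phi}$ is comparable to $|z-\omega_j|^{-2}$. The integral in \eqref{eq:u} is finite, so $u(\omega_j)=0$. Thus $H=1$ on $\Lambda$. By \eqref{eq:chi} and \eqref{eq:u},
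\[
\norm H_{(a)}\le\norm\chi_{(a)}+\norm u_{(a)}\le(1+O(\epsilon))\sqrt{\pi s/a}.
\]
Apply Claim \ref{clm:dual} and take the supremum over $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
The score is even in $x$. Both pointwise upper bounds follow from Claim \ref{clm:large} when $|x|\ge1000$, and from Fact \ref{fact:old}(a) otherwise. Using Fact \ref{fact:old}(a) for $|x|\le1$ and for $|x|\ge6\sqrt s$,
\[
\int_\R\tau_{s,\rG}\le2es+\int_1^{6\sqrt s}\frac sx\big(1+Cx^{-1/3}\big)dx+O(1)\le\tfrac12s\ln s+O(s).
\]
The pointwise lower bound is Lemma \ref{lem:lower} with $N=2x^2$. That lemma also gives $\tau_{s,\rG}(x)\ge s/(4|x|)$ for $100\le N\le s/100$, and $\tau_{s,\rG}(x)\ge sp_\rG(x)\ge s/C$ for $N\le100$. This proves the statement about $|x|\le\sqrt{s/200}$. Finally, $dx/x=dN/(2N)$, so
\[
\int_\R\tau_{s,\rG}\ge\frac s2\int_1^s\Big(1-\frac5{\sqrt N}-5\sqrt{\frac Ns}\Big)\frac{dN}N\ge\frac s2(\ln s-20).\qedhere
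\]
\end{proof}

\subsection{Bounds for the Laplace density}

\begin{proof}[Proof of Theorem \ref{thm:laplace}]
For $|x|<1$ the upper bound follows from Fact \ref{fact:old}(b), so fix $|x|\ge1$. Let $g_r(t)=(4\pi r)^{-1/2}e^{-t^2/(4r)}$. We use the classical formula
\begin{equation}\label{eq:mix}
\int_0^\infty g_r(t)e^{-\gamma r}dr=\frac{e^{-\sqrt\gamma|t|}}{2\sqrt\gamma}\qquad(\gamma>0).
\end{equation}
At $\gamma=1$ it expresses $p_\rL$ as a mixture of Gaussians. Let $R$ be a random variable with density $r\mapsto g_r(x)e^{-r}/p_\rL(x)$. Taking the logarithmic derivative of \eqref{eq:mix} at $\gamma=1$ gives $\E R=(1+|x|)/2\le|x|$.

By Theorem \ref{thm:gauss} and scaling,
\[
\tau_{s,g_r}(x)\le M(r):=\frac s{2|x|}\Big(1+C\Big(\frac{2\sqrt r}{|x|}\Big)^{1/3}\Big).
\]
For $f\in\Ts$, Jensen's inequality now gives
\[
\norm f_{p_\rL}^2=\int_0^\infty\norm f_{g_r}^2e^{-r}dr\ge|f(x)|^2p_\rL(x)\,\E\frac1{M(R)}\ge\frac{|f(x)|^2p_\rL(x)}{\E M(R)} .
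\]
Since $\E R^{1/6}\le|x|^{1/6}$, we conclude that $\tau_{s,\rL}(x)\le\E M(R)\le\frac s{2|x|}(1+C|x|^{-1/6})$. Integrating this over $1\le|x|\le18s$, and using Fact \ref{fact:old}(b) elsewhere, gives $\int\tau_{s,\rL}\le s\ln s+O(s)$.

The pointwise lower bound is Lemma \ref{lem:lower} with $N=|x|$. Its integral over $1\le|x|\le s$ is at least $s(\ln s-20)$.
\end{proof}

\subsection{Bounds for the uniform density}

In this subsection $\Psi$ and $v$ come from Lemma \ref{lem:env} with $\phi=|y|/4$. Both are harmonic off $\R$. The set $E=\{t\in\R:v(t)>0\}$ satisfies $|E|\le8\pi s$, because $\Delta\Psi=\frac12dx$ on $E$.

We will show that $\mathcal T_\Lambda$ has only $O(s\sqrt\delta)$ total leverage within distance $\delta$ of an endpoint. As in Nazarov's work on Tur\'an's lemma \cite{Naz93}, we pass from exponential sums to rational functions with poles in $\Lambda$.

\begin{claim}[Uniform Leverage Bound -- Rational Functions]\label{clm:rat}
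Let $r=P/Q$, where $P$ is a polynomial of degree less than $s$, and let $J_r(y)=\int_\R|r(x+iy)|^2e^{-v(x+iy)}dx$. Then:
\begin{enumerate}[label=(\alph*),nosep]
\item $J_r(y)\le J_r(0)<\infty$ for all $y\in\R$, and $J_r(1)\ge J_r(0)/2$.
\item $|r(z)|^2\le\frac{J_r(0)}{\pi y}\,v(z)e^{v(z)}$ whenever $y>0$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) The integrand $S=|P|^2e^{-\Psi}$ is continuous, and $(1+|z|^2)S(z)$ is bounded. So $J_r$ is continuous and bounded. The function $S$ is subharmonic in each open half plane. By Lemma \ref{lem:env}(b), $Se^{\phi}=\exp(\ln|P|^2+\phi-\Psi)$ is subharmonic on all of $\C$.

Integrating the horizontal translates of a subharmonic function gives a subharmonic function of $y$ alone, that is, a convex function. Hence $J_r$ is convex on each half line. Being bounded, it is nonincreasing in $|y|$ on each of them. Likewise $J_r(y)e^{|y|/4}$ is convex on $\R$, so
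\[
2J_r(0)\le e^{1/4}\big(J_r(1)+J_r(-1)\big)\le e^{1/4}\big(J_r(1)+J_r(0)\big).
\]
Since $2e^{-1/4}-1>1/2$, this proves (a).

(b) Fix $z$. Let $B$ be holomorphic in the upper half plane with $|B|^2=e^{-v}\le1$, normalized so that $B(z)>0$. Put $r^\#(\zeta)=\overline{r(\bar\zeta)}$. By (a) and the symmetry of $v$, both $Br$ and $Br^\#$ belong to the Hardy space $H^2$. Cauchy's formula gives
\[
B(z)r(z)=\frac1{2\pi i}\int_\R\frac{B(t)r(t)}{t-z}dt,\qquad\int_\R\frac{B(t)\overline{r(t)}}{t-\bar z}dt=0 .
\]
Conjugating the second identity shows that we may replace $B(t)$ by $B(t)-\overline{B(t)}$ in the first. Every complex number $w\neq0$ satisfies $|w-\bar w|=2|w||\sin\arg w|\le2|w||1-w|$. So by Cauchy--Schwarz,
\[
|B(z)r(z)|^2\le\frac{J_r(0)}{\pi^2}\int_\R\frac{|1-B(t)|^2}{|t-z|^2}dt\le\frac{J_r(0)}{\pi^2}\int_\R\frac{2-2\operatorname{Re}B(t)}{|t-z|^2}dt=\frac{2J_r(0)}{\pi y}\big(1-B(z)\big).
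\]
The last step is Poisson's formula. Finally, $1-B(z)=1-e^{-v(z)/2}\le v(z)/2$.
\end{proof}

\begin{claim}[Uniform Leverage Bound -- Transforms]\label{clm:transform}
Let $f\in\mathcal T_\Lambda$ with $\norm f_{[0,1]}=1$, and let $F(z)=\int_0^1f(t)e^{izt}dt$. For $y>0$,
\[
|F(z)|^2\le\frac Cy\min\{1,v(z)\}.
\]
\end{claim}

\begin{proof}
If $f(t)=\sum_jc_je^{-i\omega_jt}$, then $F=r_0-e^{iz}r_1$, where
\[
r_0(z)=\sum_j\frac{ic_j}{z-\omega_j},\qquad r_1(z)=\sum_j\frac{ic_je^{-i\omega_j}}{z-\omega_j}.
\]
Write $X_k=J_{r_k}(0)^{1/2}$. Plancherel's theorem gives $\int|F(x+iy)|^2dx\le2\pi$ for $y\ge0$, and $e^{-v}\le1$. We apply the triangle inequality with weight $e^{-v}$ on the lines $y=0$ and $y=1$. With Claim \ref{clm:rat}(a), this yields
\[
X_1\le\sqrt{2\pi}+X_0,\qquad\frac{X_0}{\sqrt2}\le J_{r_0}(1)^{1/2}\le\sqrt{2\pi}+\frac{X_1}e .
\]
Both $X_k$ are finite and $1/e<1/\sqrt2$, so $X_0,X_1\le C$. If $v(z)\le1$, the claim follows from $|F(z)|\le|r_0(z)|+|r_1(z)|$ and Claim \ref{clm:rat}(b). Otherwise we use $|F(z)|^2\le1/(2y)$, which holds by Cauchy--Schwarz.
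\end{proof}

\begin{claim}[Uniform Leverage Bound -- Geometry]\label{clm:sqrt}
For $y\ge1$, we have $\int_\R\min\{1,v(x+iy)\}\,dx\le72\pi s\sqrt y$.
\end{claim}

\begin{proof}
In the upper half plane, $v$ is the Poisson integral of its boundary values. Indeed, $v$ is the sum of $\Psi(z)-\ln|Q(z+i)|^2$, which is bounded, harmonic, and continuous up to $\R$, and of the terms $\ln|(z-\omega_j+i)/(z-\omega_j)|^2$. Each of these is the Poisson integral of its boundary values. Thus $v=\sum_Iv_I$, where $I$ runs over the components of $E$ and $v_I$ is the Poisson integral of $v\mathbf 1_I$.

Let $I$ have length $\ell$ and let $\xi$ be one of its endpoints, so $v(\xi)=0$. The function $v-|y|/4$ is superharmonic on $\C$ by Lemma \ref{lem:env}(b). Hence the average of $v$ over $D(\xi,2\ell)$ is at most $\ell/2$. The disc $D(\xi+i\ell,\ell)$ lies inside this one and has a quarter of its area. Since $v\ge0$ and $v$ is harmonic on the smaller disc, $v(\xi+i\ell)\le2\ell$. The Poisson kernel at $\xi+i\ell$ is at least $1/(2\pi\ell)$ on $I$, so $\int_Iv\le4\pi\ell^2$. Therefore
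\[
v_I(x+iy)\le\frac{4y\ell^2}{\dist(x,I)^2},\qquad\text{and so}\qquad\int_\R\min\{1,v_I(x+iy)\}\,dx\le\ell+8\ell\sqrt y\le9\ell\sqrt y .
\]
Now sum over $I$, using $\min\{1,v\}\le\sum_I\min\{1,v_I\}$ and $|E|\le8\pi s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unif}]
Let $f_1,\dots,f_s$ be an orthonormal basis of $\mathcal T_\Lambda$ in $L_2[0,1]$, with transforms $F_1,\dots,F_s$ as in Claim \ref{clm:transform}. Let $\rho=\sum_k|f_k|^2$. The sum $\sum_k|F_k(z)|^2$ is the maximum of $|F(z)|^2$ over $f\in\mathcal T_\Lambda$ of unit norm. So for $y\ge1$, Plancherel's theorem and Claims \ref{clm:transform} and \ref{clm:sqrt} give
\[
2\pi\int_0^1\rho(t)e^{-2yt}dt=\int_\R\sum_k|F_k(x+iy)|^2dx\le\frac{Cs}{\sqrt y}.
\]
For $0<\delta\le1$, the choice $y=1/\delta$ gives $\int_0^\delta\rho\le Cs\sqrt\delta$. Hence $\rho(t_0)\le Cs/\sqrt\delta$ for some $t_0\in[0,\delta]$.

We move this bound to a prescribed point using translation invariance, in the spirit of \cite{BE06}. Let $a=-1+\delta$. Then $[a-t_0,a-t_0+1]\subset[-1,1]$, and $\mathcal T_\Lambda$ is closed under translation. So for $f\in\mathcal T_\Lambda$,
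\[
|f(a)|^2\le\rho(t_0)\,\norm f_{[a-t_0,\,a-t_0+1]}^2\le\frac{Cs}{\sqrt\delta}\norm f_{[-1,1]}^2 .
\]
By reflection, $\tau_{s,\rU}(x)\le Cs/\sqrt{1-x^2}$ on $(-1,1)$. Combining this with Fact \ref{fact:old}(c) proves the upper bound.

For the lower bound, let $P$ be a polynomial of degree less than $s$. Then $P((e^{i\omega t}-1)/(i\omega))$ lies in $\Ts$ and tends to $P(t)$ uniformly on $[-1,1]$ as $\omega\to0$. Thus $\tau_{s,\rU}(x)\ge\sup_P|P(x)|^2/\norm P_{[-1,1]}^2$. By the classical estimate for the Legendre Christoffel function, this supremum is $\Theta\big(s/(\sqrt{1-x^2}+1/s)\big)$ uniformly on $[-1,1]$; see \cite{Nev86}.
\end{proof}

\begin{thebibliography}{CCSW26}\small

\bibitem[AKK{$^+$}20]{AKK20} T.~Ahle, M.~Kapralov, J.~Knudsen, R.~Pagh, A.~Velingker, D.~Woodruff, and A.~Zandieh. Oblivious sketching of high-degree polynomial kernels. In \emph{SODA}, 2020.

\bibitem[AKM{$^+$}17]{AKM17} H.~Avron, M.~Kapralov, C.~Musco, C.~Musco, A.~Velingker, and A.~Zandieh. Random Fourier features for kernel ridge regression: Approximation bounds and statistical guarantees. In \emph{ICML}, 2017.

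\bibitem[AKM{$^+$}19]{AKM19} H.~Avron, M.~Kapralov, C.~Musco, C.~Musco, A.~Velingker, and A.~Zandieh. A universal sampling method for reconstructing signals with simple Fourier transforms. In \emph{STOC}, 2019.

\bibitem[BE06]{BE06} P.~Borwein and T.~Erd\'elyi. Nikolskii-type inequalities for shift invariant function spaces. \emph{Proc. Amer. Math. Soc.}, 134, 2006.

\bibitem[Ber07]{Ber07} R.~Berman. Bergman kernels and equilibrium measures for ample line bundles. arXiv:0704.1640, 2007.

\bibitem[Caf98]{Caf98} L.~Caffarelli. The obstacle problem revisited. \emph{J. Fourier Anal. Appl.}, 4, 1998.

\bibitem[CCSW26]{CCSW26} D.~Cai, X.~Chen, X.~Shao, and Y.~Wang. Learning Fourier-sparse signals and multiband signals. arXiv:2609.02977, 2026.

\bibitem[CKPS16]{CKPS16} X.~Chen, D.~Kane, E.~Price, and Z.~Song. Fourier-sparse interpolation without a frequency gap. In \emph{FOCS}, 2016.

\bibitem[CP19]{CP19} X.~Chen and E.~Price. Active regression via linear-sample sparsification. In \emph{COLT}, 2019.

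\bibitem[EMM20]{EMM20} T.~Erd\'elyi, C.~Musco, and C.~Musco. Fourier sparse leverage scores and approximate kernel learning. In \emph{NeurIPS}, 2020. Full version: arXiv:2006.07340.

\bibitem[Erd17]{Erd17} T.~Erd\'elyi. Inequalities for exponential sums. \emph{Sb. Math.}, 208, 2017. arXiv:1602.02315.

\bibitem[GS94]{GS94} B.~Gustafsson and M.~Sakai. Properties of some balayage operators, with applications to quadrature domains and moving boundary problems. \emph{Nonlinear Anal.}, 22:1221--1245, 1994.

\bibitem[H\"or65]{Hor65} L.~H\"ormander. $L^2$ estimates and existence theorems for the $\bar\partial$ operator. \emph{Acta Math.}, 113:89--152, 1965.

\bibitem[HW18]{HW18} H.~Hedenmalm and A.~Wennman. Off-spectral analysis of Bergman kernels. arXiv:1805.00854, 2018.

\bibitem[HZA22]{HZA22} I.~Han, A.~Zandieh, and H.~Avron. Random Gegenbauer features for scalable kernel methods. In \emph{ICML}, 2022.

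\bibitem[Koo83]{Koo83} P.~Koosis. La plus petite majorante surharmonique et son rapport avec l'existence des fonctions enti\`eres de type exponentiel jouant le r\^ole de multiplicateurs. \emph{Ann. Inst. Fourier}, 33:67--107, 1983.

\bibitem[MDK20]{MDK20} M.~Mutn\'y, M.~Derezi\'nski, and A.~Krause. Convergence analysis of block coordinate algorithms with determinantal sampling. In \emph{AISTATS}, 2020.

\bibitem[Naz93]{Naz93} F.~Nazarov. Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type. \emph{Algebra i Analiz}, 5, 1993.

\bibitem[Nev86]{Nev86} P.~Nevai. G\'eza Freud, orthogonal polynomials and Christoffel functions. A case study. \emph{J. Approx. Theory}, 48:3--167, 1986.

\bibitem[Ran95]{Ran95} T.~Ransford. \emph{Potential Theory in the Complex Plane}. Cambridge University Press, 1995.

\bibitem[RR07]{RR07} A.~Rahimi and B.~Recht. Random features for large-scale kernel machines. In \emph{NIPS}, 2007.

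\bibitem[SFS20]{SFS20} J.~Schreurs, M.~Fanuel, and J.~Suykens. Ensemble kernel methods, implicit regularization and determinantal point processes. arXiv:2006.13701, 2020.

\bibitem[Zha26]{Zha26} R.~Zhang. Optimal extrapolation bounds for sparse Fourier sums. arXiv:2607.10501, 2026.

\end{thebibliography}

\appendix

\section{Kernel Approximation -- Omitted Proofs}\label{app:kernel}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
We prove slightly more, for use in Appendix \ref{app:active}. We allow weighted entries $\bv e(\eta)_j=\sqrt{\mu_j}\,e^{i\eta x_j}$ with $\mu_j>0$, still with $\bv K=\int\bv e\bv e^*p$. We also assume only that $s_\lambda\le s\ln2$.

For any $n\times n$ matrix $\bv M$, with principal submatrices $\bv M_S$,
\begin{equation}\label{eq:det}
\det(\bv M+\lambda\bv I)=\sum_{S\subseteq\{1,\dots,n\}}\lambda^{n-|S|}\det\bv M_S .
\end{equation}
So we may draw a random set $S$ with probability $\lambda^{n-|S|}\det\bv K_S/\det(\bv K+\lambda\bv I)$.

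Fix $\eta$ and write $\bv e=\bv e(\eta)$. Apply \eqref{eq:det} to $\bv M=\bv K+t\,\bv e\bv e^*$ and differentiate at $t=0$. If $S$ contains two equal data points, then $\bv M_S$ has proportional rows and contributes nothing. Otherwise $\bv K_S$ is invertible, because distinct exponentials are linearly independent in $L_2(p)$. We obtain the identity of \cite{MDK20}:
\[
\bv e^*(\bv K+\lambda\bv I)^{-1}\bv e=\E\big[\bv e_S^*\bv K_S^{-1}\bv e_S\big].
\]
The quantity $p(\eta)\,\bv e_S^*\bv K_S^{-1}\bv e_S$ is the supremum in \eqref{eq:lev} taken over the span of $|S|$ exponentials. With the convention $\tau_{0,p}=0$, it follows that
\begin{equation}\label{eq:avg}
\tau_{\lambda,\bv K}(\eta)\le\E\,\tau_{|S|,p}(\eta).
\end{equation}

Let $\kappa_1,\dots,\kappa_n$ be the eigenvalues of $\bv K$. Applying \eqref{eq:det} to $2\bv K$ gives
\[
\E\,2^{|S|}=\prod_{l=1}^n\Big(1+\frac{\kappa_l}{\kappa_l+\lambda}\Big)\le e^{s_\lambda}\le2^s .
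\]
Hence $\Pr[|S|=s+j]\le2^{-j}$ for $j\ge1$. When $|S|\le s$ we have $\tau_{|S|,p}\le\tau_{s,p}$. The first assertion now follows from \eqref{eq:avg}.

For the second assertion, consider $p_\rG$. If $x^2\le36(s+j)$, then $e^{(1+j)/2}e^{-x^2/(72s)}\ge1$. So Theorem \ref{thm:gauss} and Fact \ref{fact:old}(a) give, for all $x$,
\[
\tau_{s+j,\rG}(x)\le C(s+j)e^{j/2}h_{s,\rG}(x)+e^{-x^2/2}.
\]
We have $e^{-x^2/2}\le Ch_{s,\rG}(x)$ and $e^{1/2}<2$. Summing against $2^{-j}$ therefore gives at most $Cs\,h_{s,\rG}(x)$. The Laplace case is the same, using Fact \ref{fact:old}(b) and the inequality $e^{(1+j)/2}e^{-|x|/(36s)}\ge1$ for $|x|\le18(s+j)$. The uniform case is immediate from Theorem \ref{thm:unif}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rff}]
We use the following sampling theorem of \cite{AKM17}, restated in \cite[Appendix A]{EMM20}. Let $\lambda\le\norm{\bv K}_2$ and $\epsilon\le1/2$. Suppose that $\bar\tau\ge\tau_{\lambda,\bv K}$ has integral $T$, and let $q=\bar\tau/T$. Then $m\ge3T\epsilon^{-2}\ln(16s_\lambda/\delta)$ samples give an $(\epsilon,\lambda)$-spectral approximation with probability at least $1-\delta$.

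By Theorem \ref{thm:reduction}, we may take $\bar\tau=Cs\,h_{s,\rG}$ or $\bar\tau=Cs\,h_{s,\rL}$. In both cases $T=O(s\ln s)$.
\end{proof}

\section{Active Learning -- Omitted Proofs}\label{app:active}

\begin{proof}[Proof of Theorem \ref{thm:operator}]
Let $\pi_n:\R\to\R$ be Borel maps with finite range that converge pointwise to the identity. Define $[\cF_nw](x)=\int w(\xi)e^{i\pi_n(\xi)x}d\mu(\xi)$. By dominated convergence, $\cF_n\to\cF$ in Hilbert--Schmidt norm, and $[\cF_nw](x)\to[\cF w](x)$ for all $w$ and $x$. In particular, $\mathcal K_n=\cF_n\cF_n^*$ tends to $\mathcal K=\cF\cF^*$ in trace norm. The identity
\[
\mathcal K_n(\mathcal K_n+\lambda\mathcal I)^{-1}-\mathcal K(\mathcal K+\lambda\mathcal I)^{-1}=\lambda(\mathcal K_n+\lambda\mathcal I)^{-1}(\mathcal K_n-\mathcal K)(\mathcal K+\lambda\mathcal I)^{-1}
\]
shows that the statistical dimensions converge. Since $s_{p,\mu,\lambda}\le s/2<s\ln2$, the statistical dimension of $\mathcal K_n$ is at most $s\ln2$ for large $n$.

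Fix such an $n$. Let $\xi_j$ be the values of $\pi_n$ with $\mu_j=\mu\{\pi_n=\xi_j\}>0$. Then
\[
[\cF_nw](x)=\sum_jc_j\sqrt{\mu_j}\,e^{i\xi_jx},\qquad c_j=\mu_j^{-1/2}\int_{\{\pi_n=\xi_j\}}w\,d\mu,\qquad\sum_j|c_j|^2\le\norm w_\mu^2 .
\]
The nonzero eigenvalues of $\mathcal K_n$ are those of the Gram matrix of the functions $\sqrt{\mu_j}\,e^{i\xi_jx}$ in $L_2(p)$. Cauchy--Schwarz and the weighted form of Theorem \ref{thm:reduction} proven in Appendix \ref{app:kernel} give
\[
p(x)\,|[\cF_nw](x)|^2\le\Big(\sum_{j\ge0}2^{-j}\tau_{s+j,p}(x)\Big)\big(\norm{\cF_nw}_p^2+\lambda\norm w_\mu^2\big).
\]
Letting $n\to\infty$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:active}]
We use Claim 4 and Theorem 6 of \cite{AKM19}, in the form for general data distributions given in \cite[Section 4 and Appendix B]{EMM20}. Let $\lambda\le\norm{\cF\cF^*}_{\rm op}$. Suppose that $\bar\tau\ge\tau_{p,\mu,\lambda}$ has integral $T$, and let $q=\bar\tau/T$. If $m\ge CT(\ln T+1/\delta)$, then with probability at least $1-\delta$ the minimizer of \eqref{eq:krr} satisfies $\norm{\cF\tilde w-\cF w_\star}_p^2\le8\norm\nu_p^2+6\lambda\norm{w_\star}_\mu^2$.

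By Theorem \ref{thm:operator} and the second assertion of Theorem \ref{thm:reduction}, we may take $\bar\tau$ to be $Cs$ times the relevant function in \eqref{eq:h}. Then $T=O(s\ln s)$ for $p_\rG$ and $p_\rL$, and $T=O(s)$ for $p_\rU$.
\end{proof}

\end{document}
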